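\documentclass[leqno,final,twoside]{article}
\usepackage[a4paper,hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Explicit Discontinuous Galerkin Methods for Waves with High Wave Number: No Phase Error and No Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase error of the usual explicit schemes for wave propagation accumulates with the number of wavelengths traveled. For data in $H^s$ they therefore converge more slowly than the best approximation $O(h^s)$. This paper shows that the loss can be avoided, in every dimension, for all symmetrizable hyperbolic systems on $\R^d$ with sufficiently regular variable coefficients. First, we give a discontinuous Galerkin method with diagonal mass matrix whose real parameters vary aperiodically from cell to cell. Its dispersion relation is exact for all directions and all wave numbers below a fixed multiple of $1/h$. Secondly, for every $m\ge1$ we obtain a linear, explicit, fully discrete method with a fixed stencil and a fixed Courant number such that $\Vert w(t_n)-w_h^n\Vert_{L^2}\le Ce^{\kappa t_n}h^s\Vert w_0\Vert_{H^s}$ for $0\le s\le m$. For wave number $k$ the error is thus $O((kh)^m)$, with no pollution term. For constant coefficients and no zeroth order term, the bound is uniform in time. Thirdly, we prove that no periodic scheme satisfies such an estimate for the acoustic equations in $d\ge2$, for any $s>0$. An application to the Helmholtz equation is given.
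\end{abstract}

\section{Introduction}
We study the phase error of explicit discontinuous Galerkin (DG) methods for the hyperbolic system
\begin{align}
\partial_tw=\cL w&:=-\sum_{i=1}^dA_i(x)\partial_iw-B(x)w\quad\text{in }\R^d\times(0,\infty),\label{pde}\\
w(\cdot,0)&=w_0\quad\text{in }\R^d,\label{ic}
\end{align}
where $w$ is vector valued and the matrices $A_i,B$ belong to $W^{m,\infty}(\R^d)$ for an integer $m\ge1$. The system is assumed to be symmetrizable: there is a bounded, Lipschitz, uniformly positive definite Hermitian matrix $M(x)$ such that every $MA_i$ is Hermitian. Maxwell's equations and elastodynamics in heterogeneous media are of this form. So are the acoustic equations for $w=(p,\mathbf q)$,
\begin{equation}\label{ac}
\partial_tp+c^2\nabla\cdot\mathbf q=0,\qquad\partial_t\mathbf q+\nabla p=0,
\end{equation}
whose time-harmonic form is the Helmholtz equation
\begin{equation}\label{helm}
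-\Delta u-k^2c^{-2}u=f.
\end{equation}

For large wave number $k$, the error of a discretization of \eqref{helm} typically consists of an interpolation error and a pollution error. The latter comes from the accumulated phase error and carries an extra factor $k$ \cite{IB}. For the linear hybridizable DG (HDG) method, Zhu and Wu \cite{ZW} prove the bound $O(k^2h^2+k^4h^3)$ and find that postprocessing improves only its first term. They also show that a $k$-dependent penalty parameter removes the phase error in one dimension and raises its order on equilateral triangulations. Other corrections that reduce the phase error are given in \cite{CG,St,YTT,ZhW}. Since the theorem of Babu\v ska and Sauter \cite{BS} on translation invariant stencils, it is commonly held that tuning cannot remove the phase error for $d\ge2$; see e.g. \cite[Remark 6.2(b)]{ZW}. The pollution-free methods of \cite{GMS,MS,Pe} let the polynomial degree or the size of the patches grow like $\log k$.

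In the time domain the same obstruction has been known for more than fifty years. Kreiss and Oliger \cite{KO} observed that a scheme of order $r$ needs a number of points per wavelength proportional to the $r$-th root of the number of periods. Equivalently, it loses derivatives: for data in $H^s$, $0<s\le r+1$, a stable translation invariant scheme of exact order $r$ converges at the rate $h^{sr/(r+1)}$ and no faster \cite{BTW,He}. For finite element and DG methods see \cite{Ai,Ra}. Optimized stencils \cite{TW} reduce the constants in this law, while spectral methods escape it by giving up the fixed stencil.

Our aim is to show that this law is not a consequence of explicitness or locality. First, we tune the parameters of a central flux DG method, independently of $k$ and of the coefficients, so that its phase error vanishes for all directions and all resolved wave numbers at once (Theorem~\ref{thm:disp}). The parameters are real, the mesh is quasi-uniform, and the mass matrix is diagonal. Secondly, we add an explicit time stepping and a local postprocessing and prove our main result (Theorem~\ref{thm:main}):
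\begin{equation}\label{main0}
\norm{w(t_n)-w_h^n}\le Ce^{\kappa t_n}h^s\norm{w_0}_s,\qquad0\le s\le m.
\end{equation}
This is the order of the best approximation. The stencil, the Courant number, and the work per cell and time step do not depend on $h$. We know of no earlier explicit scheme with a fixed stencil that satisfies \eqref{main0} for \eqref{ac} in $d\ge2$, even for $c=1$. Thirdly, we prove that no periodic scheme can do so (Theorem~\ref{thm:per}).

Several ingredients have a history. Reweighted DG mass matrices appear in \cite{CKQ,VCJ}. The cell multipliers in \S\ref{sec:disp} are products of complex Cayley factors, as in the complex-length finite elements of Guddati, Druskin, and Vaziri Astaneh \cite{GDV}. Those elements and the optimal grids of \cite{DK} are the closest earlier work known to us; they give exponential accuracy at the ends of a subdomain for stationary problems. We found our diagonal mass matrix by way of Takenaka--Malmquist bases, and the design of filters with nearly linear phase goes back to \cite{BD}. Our time stepping is related to polynomial propagators \cite{TE} and complex time grids \cite{ORS}. The van der Corput sequence was used to control accumulated errors in Glimm's scheme \cite{Co}.

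The paper proceeds as follows. The DG method is defined in \S\ref{sec:dg}, and \S\ref{sec:disp} contains the dispersion analysis. In \S\ref{sec:post} we add the local corrections that give order $m$. The error estimates are proved in \S\ref{sec:err} and applied to \eqref{helm} in \S\ref{sec:helm}.

We write $\norm\cdot$ and $\norm\cdot_s$ for the norms of $L^2(\R^d)$ and $H^s(\R^d)$, and $\ii=\sqrt{-1}$. The notation $a\lesssim b$ means $a\le Cb$. Here $C$, like the exponent $\kappa\ge0$, depends only on $d$, $m$, the size of the system, fixed auxiliary functions, and the bounds on $A_i,B,M$. Both may change from line to line. We assume $0<h\le1$.

\section{DG method}\label{sec:dg}
In this section we fix the mesh and the parameters, and then define the scheme in space and in time.

\subsection{Mesh and parameters}
Let
\[
\Lambda:=\frac{17}4\Big(\frac\pi2+\arctan\frac14\Big)=7.717\ldots,\qquad
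\mu_r:=\frac{(2r+1)\Lambda-1}{2\cdot4^{2r+1}},\qquad
G(\varphi):=\frac4\pi\sum_{r\ge0}\mu_r\frac{\sin(2r+1)\varphi}{2r+1}.
\]
For a function $g$ on $[-1,1]$ put $\bar g:=\frac12\int_{-1}^1g$.

\begin{lemma}\label{lem:G}
The map $\nu\mapsto G(\arcsin\nu)$ is an increasing smooth diffeomorphism of $[-1,1]$. The inverse $\varphi:[-1,1]\to[-\frac\pi2,\frac\pi2]$ of $G$ satisfies
\begin{equation}\label{mom}
\frac12\int_{-1}^1\cos\big((2r+1)\varphi(x)\big)\,dx=\mu_r,\qquad r\ge0.
\end{equation}
\end{lemma}
\begin{proof}
$G$ is odd and $G(\frac\pi2)=\frac2\pi\big(\frac{4\Lambda}{17}-\arctan\frac14\big)=1$. With the Chebyshev polynomials $U_{2r}$ of the second kind,
\begin{equation}\label{cheb}
\cos(2r+1)\varphi=(-1)^r\cos\varphi\;U_{2r}(\sin\varphi),\qquad|U_{2r}|\le2r+1\text{ on }[-1,1].
\end{equation}
Hence the derivative of $G(\arcsin\nu)$ is the smooth function $\frac4\pi\sum_r(-1)^r\mu_rU_{2r}(\nu)$. It is positive because
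\[
\sum_{r\ge1}(2r+1)\mu_r\le\frac\Lambda2\sum_{r\ge1}\frac{(2r+1)^2}{4^{2r+1}}<0.66<0.83<\mu_0.
\]
Finally, \eqref{mom} follows from $dx=G'(\varphi)d\varphi$ and the orthogonality of the functions $\cos(2r+1)\varphi$ on $[-\frac\pi2,\frac\pi2]$.
\end{proof}

For $j\in\Z$ let $b_0,b_1,\ldots$ be its binary digits, which are eventually $1$ if $j<0$. With $\{\cdot\}$ denoting the fractional part, define the shifted van der Corput sequence
\[
\vartheta_j:=2\Big\{\frac13+\sum_{i\ge0}b_i2^{-i-1}\Big\}-1\in(-1,1).
\]
Put $H_j:=8\cos\varphi(\vartheta_j)\in(0,8]$ and $\ell_j:=1+H_j$. The one dimensional mesh has nodes $x_0=0$, $x_{j+1}=x_j+h\ell_j$, and cells $K_j=(x_j,x_{j+1})$. All cell lengths lie between $h$ and $9h$. The mass weights and the penalty parameter on $K_j$ are
\begin{equation}\label{par}
\omega_{j,0}:=\ell_j,\qquad\omega_{j,1}:=\frac{\ell_j+16}{H_j},\qquad\omega_{j,2}:=\frac{\ell_j(\ell_j+16)}{16H_j},\qquad\tau_j:=\frac1{H_j}.
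\end{equation}

\subsection{DG formulation}
Write a piecewise quadratic function as $u|_{K_j}=u_{j,0}+u_{j,1}P_1+u_{j,2}P_2$, where $P_1,P_2$ are the Legendre polynomials mapped to $K_j$. Let $\hat u_j:=\frac12(u(x_j+0)+u(x_j-0))$ be the central flux and $[u]_j:=u(x_j+0)-u(x_j-0)$ the jump. We use the inner product
\[
(u,v)_h:=h\sum_j\sum_{i=0}^2\omega_{j,i}\,u_{j,i}\overline{v_{j,i}}
\]
and define the discrete derivative $D$ by
\begin{equation}\label{D}
(Du,v)_h=\sum_j\Big(\int_{K_j}u'\,\overline v+[u]_j\overline{\hat v_j}+2\tau_j\big(u_{j,2}\overline{v_{j,1}}-u_{j,1}\overline{v_{j,2}}\big)\Big).
\end{equation}
The standard central flux DG method has the weights $\ell_j,\ell_j/3,\ell_j/5$ and $\tau_j=0$. Testing \eqref{D} with $1,P_1,P_2$ on $K_j$ gives the explicit formulas
\begin{equation}\label{Dloc}
\begin{split}
h\omega_{j,0}(Du)_{j,0}&=\hat u_{j+1}-\hat u_j,\\
h\omega_{j,1}(Du)_{j,1}&=2(1+\tau_j)u_{j,2}+\tfrac12\big([u]_{j+1}-[u]_j\big),\\
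h\omega_{j,2}(Du)_{j,2}&=-2\tau_ju_{j,1}+\tfrac12\big([u]_{j+1}+[u]_j\big).
\end{split}
\end{equation}

In $d$ dimensions we take tensor products. For $j\in\Z^d$ the cell is $K_j=K_{j_1}\times\cdots\times K_{j_d}$, with lower corner $x_j$. The space $Q_2(K_j)$ of tensor product quadratics carries the norm $|\cdot|_j$ given by the products of the weights \eqref{par}. Let $V_h$ be the Hilbert space of piecewise $Q_2$ functions, scalar or vector valued, with
\[
\norm U_h^2:=h^d\sum_j\big|U|_{K_j}\big|_j^2<\infty.
\]
For piecewise constants this is the $L^2$ norm. We write $U_{j,0}$ for the mean of $U$ over $K_j$, and $D_i$ for $D$ acting in the $i$-th variable. The operators $D_i$ commute.

\begin{lemma}\label{lem:D}
$D_i$ is skew-adjoint on $V_h$, couples only adjacent cells, and satisfies $\norm{D_i}\lesssim h^{-1}$.
\end{lemma}
\begin{proof}
It suffices to take $d=1$. From \eqref{par} we have $\sum_i\omega_{j,i}^{-1}=1$ and $\tau_j^2\le\omega_{j,1}\omega_{j,2}$. So all weights are at least one, both traces of $u|_{K_j}$ are bounded by its norm $|\cdot|_j$, and the right hand side of \eqref{D} is $\lesssim h^{-1}\norm u_h\norm v_h$. Its first two terms together are skew-Hermitian, by integration by parts and $[u\overline v]_j=[u]_j\overline{\hat v_j}+\hat u_j\overline{[v]_j}$. The third term is clearly skew-Hermitian.
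\end{proof}

The discrete counterpart of $\cL$ is
\begin{equation}\label{Lh}
\cL_h:=-\sum_{i=1}^dA_i^hD_i-B^h.
\end{equation}
In the basic method ($m=1$), $A^h$ is multiplication by $A(x_j)$ on $K_j$. For $m\ge2$ a local correction is added in \S\ref{sec:post}. In all cases $\norm{\cL_h}\lesssim h^{-1}$.

\subsection{Time stepping}
Fix $c_0>0$ such that $c_0h\norm{\cL_h}\le\frac14$ for all $h$. Let $0<\Delta t\le c_0h$ and $t_n:=n\Delta t$, and let $\psi_n$ be the solution of $\psi+\frac12\sin\psi=\pi\vartheta_n$. One time step is
\begin{equation}\label{step}
Y^{n+1}=Y^n+4\cos\psi_n\,\Delta t\,\cL_hY^n+4\Delta t^2\cL_h^2Y^n.
\end{equation}
It needs two applications of $\cL_h$ and no linear solve. In the basic method $Y^0$ is piecewise constant, given by local averages of $w_0$, and the numerical solution $w_h^n$ consists of the cell means of $Y^n$.

\section{Dispersion analysis}\label{sec:disp}
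Each cell and each time step has a nonzero phase error. We show that the means of these errors vanish identically in the frequency, and that their partial sums stay bounded. The second fact rests on the following lemma.

\begin{lemma}\label{lem:sum}
Let $g\in C[-1,1]\cap C^2(-1,1)$ satisfy $g(-1)=g(1)$, $|g'(x)|\le K(1-x^2)^{-1/2}$, and $|g''(x)|\le K(1-x^2)^{-3/2}$. Then for all integers $a<b$,
\[
\Big|\sum_{a\le j<b}\big(g(\vartheta_j)-\bar g\big)\Big|\lesssim K.
\]
\end{lemma}
\begin{proof}
Extend $g$ with period $2$. Use the bound on $g'$ within distance $2\delta$ of $\pm1$ and the bound on $g''$ elsewhere. This gives $\norm{g'(\cdot+\delta)-g'}_{L^1(-1,1)}\lesssim K\delta^{1/2}$ for $0<\delta\le2$.

Consider a dyadic block $qN\le j<(q+1)N$ with $N=2^n$. Its points $\vartheta_j$ are equally spaced modulo $2$; let $x^*$ be one of them. With $S(x):=\{N(x-x^*)/2\}-\frac12$, integration by parts gives
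\[
\sum_{qN\le j<(q+1)N}\big(g(\vartheta_j)-\bar g\big)=\int_{-1}^1S(x)g'(x)\,dx.
\]
Since $S$ has period $2/N$ and mean zero, we may subtract from $g'$ the average of $g'(\cdot+\delta)$ over $0<\delta<2/N$. So the block contributes $\lesssim K2^{-n/2}$. Every finite interval of integers is a disjoint union of dyadic blocks, at most two of each length. Summing over $n$ proves the lemma.
\end{proof}

\subsection{One dimensional analysis}
For a complex number $y$ with $|y|<\frac14$ put
\[
z:=\frac{2y}{1-y^2},\qquad N_j(y):=1+H_jy+16y^2,\qquad\lambda_j(y):=\frac{1+y}{1-y}\,\frac{N_j(y)}{N_j(-y)}.
\]
Note that $N_j(y)=(1+4e^{\ii\varphi}y)(1+4e^{-\ii\varphi}y)\ne0$, where $\varphi=\varphi(\vartheta_j)$. Define numbers $\hat u_j$, $j\in\Z$, by $\hat u_0=1$ and $\hat u_{j+1}=\lambda_j\hat u_j$, and let
\begin{equation}\label{mode}
u|_{K_j}:=\gamma_j\Big(1+\frac{16y^2}{\ell_j}+H_jy\,P_1+\frac{16H_jy^2}{\ell_j}P_2\Big),\qquad\gamma_j:=\frac{(1+y)\hat u_j}{N_j(-y)}.
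\end{equation}

\begin{theorem}\label{thm:disp}
The function \eqref{mode} has central fluxes $\hat u_j$ and satisfies $Du=(z/h)u$ in the sense of \eqref{Dloc}. Moreover,
\begin{equation}\label{eps}
\hat u_j=\exp\big(zx_j/h+\varepsilon_j(y)\big),
\end{equation}
where $\varepsilon_j$ is analytic in $|y|<\frac14$. For every $\rho<\frac14$ there is a constant $C_\rho$ such that
\begin{equation}\label{epsb}
\sup_{j\in\Z}|\varepsilon_j(y)|\le C_\rho|y|^3\qquad\text{for }|y|\le\rho.
\end{equation}
\end{theorem}
\begin{proof}
The left and right traces of $u|_{K_j}$ are $\gamma_jN_j(-y)=(1+y)\hat u_j$ and $\gamma_jN_j(y)=(1-y)\hat u_{j+1}$. Hence the central flux at $x_j$ is $\hat u_j$, and $[u]_j=2y\hat u_j$. It also follows that
\[
\hat u_{j+1}-\hat u_j=\frac{2\gamma_jy(\ell_j+16y^2)}{1-y^2},\qquad
\hat u_{j+1}+\hat u_j=\frac{2\gamma_j\big(1+(16+H_j)y^2\big)}{1-y^2}.
\]
Since $1+\tau_j=\ell_j/H_j$, the three right hand sides of \eqref{Dloc} are
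\begin{align*}
\hat u_{j+1}-\hat u_j&=z\gamma_j(\ell_j+16y^2)=z\,\omega_{j,0}u_{j,0},\\
32\gamma_jy^2+y(\hat u_{j+1}-\hat u_j)&=z\gamma_j(\ell_j+16)y=z\,\omega_{j,1}u_{j,1},\\
-2\gamma_jy+y(\hat u_{j+1}+\hat u_j)&=z\gamma_j(\ell_j+16)y^2=z\,\omega_{j,2}u_{j,2}.
\end{align*}
Thus $Du=(z/h)u$.

Next we expand the logarithm of $\lambda_j$. We get $\log\lambda_j-z\ell_j=g_y(\vartheta_j)$ with
\begin{equation}\label{gy}
g_y(x):=2\sum_{r\ge0}\frac{y^{2r+1}}{2r+1}\Big(1+2\cdot4^{2r+1}\cos\big((2r+1)\varphi(x)\big)\Big)-z\big(1+8\cos\varphi(x)\big).
\end{equation}
So \eqref{eps} holds with $\varepsilon_0=0$ and $\varepsilon_{j+1}=\varepsilon_j+g_y(\vartheta_j)$. By \eqref{mom} and $1+2\cdot4^{2r+1}\mu_r=(2r+1)\Lambda$,
\[
\bar g_y=2\Lambda\sum_{r\ge0}y^{2r+1}-\Lambda z=0\qquad\text{for all }|y|<\tfrac14.
\]
By \eqref{cheb}, $g_y$ is a constant plus $\cos\varphi$ times a smooth function of $\sin\varphi$. By Lemma~\ref{lem:G}, $\sin\varphi(x)$ and $\cos\varphi(x)/\sqrt{1-x^2}$ are smooth on $[-1,1]$. Therefore $g_y(x)$ is a constant plus $\sqrt{1-x^2}$ times a function whose $C^2[-1,1]$ norm is bounded for $|y|\le\rho$. Lemma~\ref{lem:sum} now gives $\sup_j|\varepsilon_j(y)|\le C_\rho$. Since $g_y=O(y^3)$ by \eqref{gy}, the maximum principle applied to $\varepsilon_j(y)/y^3$ yields \eqref{epsb}.
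\end{proof}

\begin{remark}\rm
(a) For real $\xi$ with $|h\xi|<8/17$, take the imaginary $y$ for which $z=\ii h\xi$. Then $Du=\ii\xi u$ and $\hat u_j=e^{\ii\xi x_j}(1+O(|h\xi|^3))$ uniformly in $j$. The discrete wave number is exactly $\xi$.

(b) The mean cell length is $\Lambda h$. So the range in (a) contains all waves with at least $5.2$ unknowns per wavelength.
\end{remark}

\subsection{Analysis in higher dimensions}
Let $Z\in\mathbb C^d$ with $|Z_i|\le\frac15$. The numbers $y_i:=Z_i/(1+\sqrt{1+Z_i^2})$ satisfy $2y_i/(1-y_i^2)=Z_i$ and $|y_i|\le\frac18$. Let $u^Z$ be the tensor product of the corresponding functions \eqref{mode}. Define $E_j(Z)\in Q_2(K_j)$ by
\[
u^Z|_{K_j}=e^{Z\cdot x_j/h}E_j(Z),
\]
and let $e_j(Z)$ be the mean of $E_j(Z)$ over $K_j$.

\begin{lemma}\label{lem:E}
We have $D_iu^Z=(Z_i/h)u^Z$. The function $E_j$ is analytic in $Z$, and $E_j(0)=1$. Uniformly in $j$ and for $|Z_i|\le\frac15$,
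\[
|E_j(Z)|_j\lesssim1,\qquad|e_j(Z)|\gtrsim1.
\]
\end{lemma}
\begin{proof}
It suffices to take $d=1$. For $|y|\le\frac18$ we have $\frac14\le|N_j(-y)|\le\frac94$ and $|1+16y^2/\ell_j|\ge\frac34$. Also $\omega_{j,1}H_j^2+\omega_{j,2}H_j^2\lesssim1$. The claims follow from \eqref{mode} and Theorem~\ref{thm:disp}.
\end{proof}

For constant coefficients, $\cL_h$ therefore acts on $u^{\ii h\xi}$ exactly as $\cL$ acts on $e^{\ii\xi\cdot x}$, whatever the direction of $\xi$.

\subsection{Analysis of the time stepping}
\begin{lemma}\label{lem:time}
For $|z|<\frac12$,
\[
\prod_{i=0}^{n-1}\big(1+4z\cos\psi_i+4z^2\big)=e^{nz}\Phi_n(z),
\]
where $\Phi_n$ is analytic, $\Phi_n(0)=1$, and $|\Phi_n(z)|^{\pm1}\lesssim1$ for $|z|\le\frac13$, uniformly in $n$.
\end{lemma}
\begin{proof}
Let $\psi(x)$ solve $\psi+\frac12\sin\psi=\pi x$. The function
\[
g(x):=\log\big(1+4z\cos\psi(x)+4z^2\big)=2\sum_{r\ge1}\frac{(-1)^{r+1}}r(2z)^r\cos r\psi(x)
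\]
is $2$-periodic, and its $C^2$ norm is bounded for $|z|\le\frac13$. Since $\pi\,dx=(1+\frac12\cos\psi)\,d\psi$, the mean of $\cos r\psi(x)$ is $\frac14$ for $r=1$ and $0$ for $r\ge2$. Hence $\bar g=z$, and Lemma~\ref{lem:sum} bounds $\log\Phi_n=\sum_{i<n}(g(\vartheta_i)-\bar g)$.
\end{proof}

\subsection{Periodic schemes}
We call a scheme \emph{periodic} if, after grouping finitely many cells and time steps, it has the form
\[
Y_j^0=h^{-d}\!\int\iota\Big(\frac xh-j\Big)w_0(x)\,dx,\qquad Y_j^{n+1}=\sum_{|l|\le r}\mathcal G_lY_{j+l}^n,\qquad w_h^n(x)=\sum_jo\Big(\frac xh-j\Big)Y_j^n,
\]
with $j\in\Z^d$ and $t_n=n\lambda h$. Here $Y_j^n\in\mathbb C^N$, and $\iota$ and $o$ are compactly supported matrix valued $L^2$ functions. The objects $\lambda>0$, $N$, $r$, $\mathcal G_l$, $\iota$, $o$ are arbitrary but independent of $h$. The next theorem is a time domain version of the argument of \cite{BS}.

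\begin{theorem}\label{thm:per}
Let $d\ge2$ and $s>0$, and consider \eqref{ac} with $c=1$. No periodic scheme satisfies $\norm{w(t_n)-w_h^n}\le Ch^s\norm{w_0}_s$ for all $w_0\in H^s$, $h\le1$, and $t_n\le1$.
\end{theorem}
\begin{proof}
Suppose that one does. Rescale to mesh size one and let $h\to0$. For the scheme with $h=1$ this gives $\norm{w(n\lambda)-w_1^n}\le C\norm{(-\Delta)^{s/2}w_0}$ for all $n\ge0$.

Put $\mathcal G(\eta):=\sum_l\mathcal G_le^{\ii l\cdot\eta}$ and $A(\eta):=\sum_i\eta_iA_i$. If the Fourier transform $\hat w_0$ is supported in $(-\pi,\pi)^d$, then on this cube $\hat w_1^n=\hat o(\eta)\mathcal G(\eta)^n\hat\iota(-\eta)\hat w_0$. Localizing $\hat w_0$ and using continuity in $\eta$, we find $\rho>0$ such that
\[
\big|\hat o(\eta)\mathcal G(\eta)^n\hat\iota(-\eta)-e^{-\ii n\lambda A(\eta)}\big|\le\tfrac12\qquad\text{for }|\eta|<\rho,\ n\ge0.
\]
Let $v$ be a unit eigenvector of $A(\eta)$ with eigenvalue $-|\eta|$, and let $g_n:=v^*\hat o(\eta)\mathcal G(\eta)^n\hat\iota(-\eta)v$. Then $|g_ne^{-\ii n\lambda|\eta|}-1|\le\frac12$ for all $n$. So the rational function
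\[
\sum_ng_n\zeta^n=v^*\hat o(\eta)\big(1-\zeta\mathcal G(\eta)\big)^{-1}\hat\iota(-\eta)v
\]
is unbounded as $\zeta\to e^{-\ii\lambda|\eta|}$ radially. Hence $\det(e^{\ii\lambda|\eta|}-\mathcal G(\eta))=0$ for $|\eta|<\rho$.

Since $d\ge2$, there is a unit vector $\theta$ such that $\lambda,\theta_1,\ldots,\theta_d$ are rationally independent. For $\eta=t\theta$, $t>0$, the determinant is a finite combination of exponentials $e^{\ii(a\lambda+b\cdot\theta)t}$, $(a,b)\in\Z^{d+1}$, with distinct frequencies. The coefficient of $e^{\ii N\lambda t}$ is $1$. Such a sum cannot vanish on an interval, which is a contradiction.
\end{proof}

\section{Postprocessing}\label{sec:post}
With the phase error gone, the remaining errors are local and can be corrected locally. This section defines the method of order $m$. For $m=1$ it reduces to the basic method of \S\ref{sec:dg}.

Let $T_m[F]$ be the Taylor polynomial of $F$ at $0$ of total degree less than $m$. For a polynomial $p(Z)=\sum_\beta p_\beta Z^\beta$ with coefficients in $\mathbb C$ or $Q_2(K_j)$, and for $U\in V_h$, put
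\[
\langle p,U\rangle_j:=\sum_\beta p_\beta\,\big((hD)^\beta U\big)_{j,0},\qquad(hD)^\beta:=\prod_i(hD_i)^{\beta_i}.
\]
This involves only cells at most $\deg p$ layers away from $K_j$. For $A\in W^{m,\infty}$, the operator $A^h$ in \eqref{Lh} is
\begin{equation}\label{Ah}
(A^hU)|_{K_j}:=A(x_j)U|_{K_j}+\sum_{0<|\alpha|<m}\frac{h^{|\alpha|}}{\alpha!}\,\partial^\alpha A(x_j)\,\big\langle T_m[\partial^\alpha E_j/e_j],U\big\rangle_j.
\end{equation}
Fix a real $\varrho\in C_c^\infty(\R^d)$ with $\hat\varrho(\eta)=1+O(|\eta|^m)$, and let $\varrho_h:=h^{-d}\varrho(\cdot/h)$. The starting value for \eqref{step} is
\begin{equation}\label{Y0}
Y^0|_{K_j}:=\sum_{|\beta|<m}\frac{\partial^\beta E_j(0)}{\beta!}\,h^{|\beta|}\partial^\beta(\varrho_h*w_0)(x_j).
\end{equation}
At any step $n$ where output is wanted, the numerical solution is
\begin{equation}\label{out}
w_h^n:=R\,r_n(\Delta t\cL_h)Y^n,\qquad r_n:=T_m[1/\Phi_n],
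\end{equation}
where $R$ reconstructs a polynomial of degree less than $m$ on each cell:
\begin{equation}\label{R}
(RU)(x):=\big\langle T_m\big[e^{Z\cdot(x-x_j)/h}/e_j(Z)\big],U\big\rangle_j,\qquad x\in K_j.
\end{equation}

By Lemmas \ref{lem:E} and \ref{lem:time} and Cauchy's estimates, all these Taylor coefficients are bounded uniformly in $j$ and $n$. With Lemma~\ref{lem:D} it follows that $\norm{RU}\lesssim\norm U_h$, and that the sum in \eqref{Ah} is an operator of norm $\lesssim h$ on $V_h$.

\begin{remark}\rm
The Taylor coefficients above are real and do not depend on $h$, the data, or the medium. They are obtained from running sums for $\varepsilon_j$ and $\log\Phi_n$, at a fixed cost per cell or step. The width of every stencil is bounded in terms of $m$.
\end{remark}

\section{Error estimates}\label{sec:err}
We compare the numerical solution with a superposition of the exact discrete waves $u^Z$. To estimate such superpositions we need a small calculus.

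A \emph{symbol} is a family $a=(a_j)_{j\in\Z^d}$ of smooth maps $a_j:\R^d\to Q_2(K_j)$ such that $(1+|\eta|)^N|\partial^\beta a_j(\eta)|_j$ is bounded uniformly in $j$, $\eta$, and $h$, for all $N$ and $\beta$. Scalars are regarded as constant polynomials. For $v\in L^2(\R^d)$ define
\[
(\Op(a)v)|_{K_j}:=(2\pi)^{-d}\int e^{\ii\xi\cdot x_j}a_j(h\xi)\hat v(\xi)\,d\xi.
\]

\begin{lemma}\label{lem:op}
Let $a$ be a symbol. The following hold, with constants depending on its bounds.

{\rm(i)} $\norm{\Op(a)v}_h\lesssim\norm v$.

{\rm(ii)} If $a_j(\eta)=O(|\eta|^r)$ at $\eta=0$ for all $j$, with an integer $0\le r\le m$, then $\norm{\Op(a)v}_h\lesssim h^r\norm v_r$.

{\rm(iii)} If $A\in W^{m,\infty}$, then on each $K_j$
\[
\Op(a)(Av)=\sum_{|\alpha|<m}\frac{h^{|\alpha|}}{\alpha!}\,\partial^\alpha A(x_j)\Op\big((-\ii\partial_\eta)^\alpha a\big)v+U,\qquad\text{where }\norm U_h\lesssim h^m\norm v.
\]
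\end{lemma}
\begin{proof}
Let $\check a_j$ be the inverse Fourier transform of $a_j$. Then
\[
(\Op(a)v)|_{K_j}=\int h^{-d}\check a_j\Big(\frac{x_j-x}h\Big)v(x)\,dx,\qquad|\check a_j(s)|_j\lesssim(1+|s|)^{-m-d-1}.
\]
The points $x_j$ are $h$-separated, so $\sum_j(1+|x_j-x|/h)^{-d-1}\lesssim1$. The Cauchy--Schwarz inequality gives (i).

For (ii), write $a=\sum_{|\alpha|=r}\eta^\alpha a^\alpha$ with symbols $a^\alpha$. This is done by Taylor's formula near $0$, and by dividing by $|\eta|^{2r}=\sum_{|\alpha|=r}c_\alpha\eta^{2\alpha}$ away from $0$. Then $\Op(a)v=\sum_\alpha\Op(a^\alpha)(-\ii h\partial)^\alpha v$, and (i) applies.

For (iii), expand $A(x)$ about $x_j$ under the integral. Multiplying the kernel by $(x-x_j)^\alpha$ replaces $a$ by $h^{|\alpha|}(-\ii\partial_\eta)^\alpha a$. The Taylor remainder is $\lesssim|x-x_j|^m$, and its contribution is estimated as in (i).
\end{proof}

Fix $\chi\in C_c^\infty((-\frac15,\frac15)^d)$ with $\chi=1$ near $0$. By Lemma~\ref{lem:E}, $\chi(\eta)E_j(\ii\eta)$ is a symbol. Define
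\[
Iv:=\Op\big(\chi(\eta)E_j(\ii\eta)\big)v=(2\pi)^{-d}\int\chi(h\xi)\hat v(\xi)\,u^{\ii h\xi}\,d\xi.
\]
This operator is used only in the analysis. Since $D_i$ is local, it may be applied under the integral, and Lemma~\ref{lem:E} gives
\begin{equation}\label{comm}
D_iIv=I\partial_iv,\qquad\langle p,Iv\rangle_j=(2\pi)^{-d}\int e^{\ii\xi\cdot x_j}\,p(\ii h\xi)\,e_j(\ii h\xi)\,\chi(h\xi)\hat v(\xi)\,d\xi.
\end{equation}
The first identity, for $v\in H^1$, holds without any error term. For this reason the consistency estimate \eqref{cons} below needs only $r$ derivatives for order $r$, where the usual one needs $r+1$.

\begin{lemma}\label{lem:cons}
The following estimates hold:
\begin{align}
\norm{\cL_hIv-I\cL v}_h&\lesssim h^r\norm v_r,\qquad r=1,\ldots,m,\label{cons}\\
\norm{Y^0}_h\lesssim\norm{w_0},\qquad\norm{Y^0-Iw_0}_h&\lesssim h^m\norm{w_0}_m,\label{init}\\
\norm{RIv-v}&\lesssim h^m\norm v_m,\label{rec}\\
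\norm{\cL_h^mY^0}_h&\lesssim\norm{w_0}_m.\label{pow}
\end{align}
If the $A_i$ and $B$ are constant, the left hand side of \eqref{cons} is zero.
\end{lemma}
\begin{proof}
Compare \eqref{Ah} with the expansion of $I(Av)$ in Lemma~\ref{lem:op}(iii). The terms with $\alpha=0$ agree. By \eqref{comm}, the terms with $0<|\alpha|<m$ differ by $h^{|\alpha|}\partial^\alpha A(x_j)/\alpha!$ times the operator with symbol
\[
T_m[\partial^\alpha E_j/e_j](\ii\eta)\,e_j(\ii\eta)\chi(\eta)-(-\ii\partial_\eta)^\alpha\big(\chi(\eta)E_j(\ii\eta)\big).
\]
This symbol is $O(|\eta|^m)$ at $0$, in particular $O(|\eta|^{r-1})$. As $|\alpha|\ge1$, Lemma~\ref{lem:op}(ii) gives
\[
\norm{A^hIv-I(Av)}_h\lesssim h^r\norm v_{r-1},\qquad r=1,\ldots,m.
\]
The left hand side is zero for constant $A$. Now \eqref{cons} follows, because by \eqref{comm}
\[
I\cL v-\cL_hIv=\sum_i\big(A_i^hI\partial_iv-I(A_i\partial_iv)\big)+B^hIv-I(Bv).
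\]

By \eqref{Y0}, $Y^0=\Op\big(T_m[E_j](\ii\eta)\hat\varrho(\eta)\big)w_0$. This symbol differs from that of $I$ by $O(|\eta|^m)$, which proves \eqref{init}.

For \eqref{rec}, let $\tilde v$ have Fourier transform $\chi(h\xi)\hat v$, so that $\norm{v-\tilde v}\lesssim h^m\norm v_m$. For $\theta\in[0,1]^d$ put $\theta^j:=(\ell_{j_1}\theta_1,\ldots,\ell_{j_d}\theta_d)$. By \eqref{R} and \eqref{comm}, the value of $RIv-\tilde v$ at $x_j+h\theta^j$ equals $(\Op(a^\theta)v)|_{K_j}$, with the scalar symbol
\[
a_j^\theta(\eta):=\Big(T_m\big[e^{Z\cdot\theta^j}/e_j\big](\ii\eta)\,e_j(\ii\eta)-e^{\ii\eta\cdot\theta^j}\Big)\chi(\eta)=O(|\eta|^m).
\]
Its bounds are uniform in $\theta$. Hence $\norm{RIv-\tilde v}^2=\int_{[0,1]^d}\norm{\Op(a^\theta)v}_h^2\,d\theta\lesssim h^{2m}\norm v_m^2$.

Finally,
\[
\cL_h^mY^0=\cL_h^m(Y^0-Iw_0)+I\cL^mw_0+\sum_{i=0}^{m-1}\cL_h^{m-1-i}(\cL_hI-I\cL)\cL^iw_0.
\]
We have $\norm{\cL_h}\lesssim h^{-1}$ and $\norm{\cL^iw_0}_{m-i}\lesssim\norm{w_0}_m$. So \eqref{init} and \eqref{cons} with $r=m-i$ yield \eqref{pow}.
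\end{proof}

The exact solution obeys the classical energy estimates for symmetric hyperbolic systems \cite{Fr}:
\begin{equation}\label{en}
\norm{w(t)}_r\lesssim e^{\kappa t}\norm{w_0}_r,\qquad r=0,\ldots,m,
\end{equation}
with $\kappa=0$ if the $A_i$ are constant and $B=0$. The discrete analogue is as follows.

\begin{lemma}\label{lem:stab}
$\norm{e^{t\cL_h}}\lesssim e^{\kappa t}$ for $t\ge0$, with $\kappa=0$ if the $A_i$ are constant and $B=0$.
\end{lemma}
\begin{proof}
Let $M_h$ and $S_i$ be multiplication by $M(x_j)$ and $M(x_j)A_i(x_j)$ on $K_j$. Both are self-adjoint on $V_h$, and $(M_hU,U)_h$ is equivalent to $\norm U_h^2$. The sum in \eqref{Ah} has norm $\lesssim h$, so $M_h\cL_h+\sum_iS_iD_i$ has norm $\lesssim1$. By Lemma~\ref{lem:D},
\[
2\operatorname{Re}(S_iD_iU,U)_h=\big((S_iD_i-D_iS_i)U,U\big)_h\lesssim\norm U_h^2,
\]
since $D_i$ couples only adjacent cells and $S_i$ changes by $O(h)$ between them. Hence $\operatorname{Re}(M_h\cL_hU,U)_h\lesssim(M_hU,U)_h$, and Gronwall's inequality applies. If the $A_i$ are constant and $B=0$, take $M$ constant. Then $M_h\cL_h$ is skew-adjoint.
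\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $m\ge1$, and let \eqref{pde} be symmetrizable with $A_i,B\in W^{m,\infty}(\R^d)$. Let $w_h^n$ be defined by \eqref{step} and \eqref{Ah}--\eqref{R}, with $0<\Delta t\le c_0h$. Then for all $0\le s\le m$, $w_0\in H^s(\R^d)$, and $n\ge0$,
\begin{equation}\label{main}
\norm{w(t_n)-w_h^n}\lesssim e^{\kappa t_n}h^s\norm{w_0}_s.
\end{equation}
If the $A_i$ are constant and $B=0$, then \eqref{main} holds with $\kappa=0$.
\end{theorem}
\begin{proof}
Let $s=m$ and $W(t):=e^{t\cL_h}Y^0$. Then $(\partial_t-\cL_h)(Iw-W)=(I\cL-\cL_hI)w$. By Duhamel's formula, Lemma~\ref{lem:stab}, \eqref{cons}, \eqref{init}, and \eqref{en},
\begin{equation}\label{e1}
\norm{Iw(t)-W(t)}_h\lesssim e^{\kappa t}h^m\norm{w_0}_m.
\end{equation}
In the constant coefficient case the source term vanishes, so \eqref{e1} holds with $\kappa=0$.

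Put $X:=\Delta t\cL_h$, so that $\norm X\le\frac14$. If $F$ is analytic in $|z|<\frac12$, its power series defines $F(X)$, and $\norm{F(X)}\lesssim\max_{|z|=1/3}|F(z)|$ by Cauchy's estimates. By \eqref{step} and Lemma~\ref{lem:time},
\begin{equation}\label{Yn}
Y^n=\Phi_n(X)W(t_n).
\end{equation}
Moreover $r_n(z)\Phi_n(z)=1+z^m\Psi_n(z)$, where $\Psi_n$ is analytic and $|\Psi_n|\lesssim1$ on $|z|=\frac13$. Since $X$ commutes with $e^{t\cL_h}$, Lemma~\ref{lem:stab} and \eqref{pow} give
\begin{equation}\label{e2}
\norm{r_n(X)Y^n-W(t_n)}_h=\Delta t^m\norm{\Psi_n(X)e^{t_n\cL_h}\cL_h^mY^0}_h\lesssim e^{\kappa t_n}h^m\norm{w_0}_m.
\end{equation}
Now split the error as
\[
w(t_n)-w_h^n=(w-RIw)(t_n)+R(Iw-W)(t_n)+R\big(W(t_n)-r_n(X)Y^n\big).
\]
The first term is bounded by \eqref{rec} and \eqref{en}, the second by \eqref{e1}, and the third by \eqref{e2}. This proves \eqref{main} for $s=m$.

By \eqref{Yn}, Lemma~\ref{lem:stab}, and \eqref{init}, $\norm{w_h^n}\lesssim e^{\kappa t_n}\norm{w_0}$. Together with \eqref{en} this is the case $s=0$. The error depends linearly on $w_0$, so interpolation gives all $0<s<m$. The proof is complete.
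\end{proof}

\begin{remark}\rm
(a) If $\norm{w_0}_m\lesssim k^m\norm{w_0}$, the relative error at a fixed time is $O((kh)^m)$. A fixed number of unknowns per wavelength thus gives a fixed accuracy for all $k$. For constant coefficients and $B=0$ this holds over any distance.

(b) The order $h^s$ cannot be improved, since it is the order of the $n$-width of the unit ball of $H^s$ for $O(h^{-d})$ unknowns per unit volume.

(c) Take compactly supported, piecewise smooth data with a jump. Real interpolation between $s=0$ and $s=1$ gives the error $O(h^{1/2})$, already for the basic method with Lipschitz coefficients. The classical rate for a scheme of order $r$ is $h^{r/(2r+2)}$.

(d) If $m=1$, $B=0$, and the matrices $MA_i$ are constant, then the semi-discrete method conserves the energy $(M_hW,W)_h$. This covers acoustics and Maxwell's equations in heterogeneous media.

(e) The theorem is stated on $\R^d$. We have not proved an analogue for boundary value problems or discontinuous coefficients. Nor do we claim that the scalar penalty of the HDG method in \cite{ZW} can achieve the same: our method also tunes the mass weights and the cell lengths. The constants have not been optimized, and no numerical tests are reported.
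\end{remark}

\section{Application to the Helmholtz equation}\label{sec:helm}
Let $c$ be Lipschitz and bounded between two positive constants. Let $\Omega$ be a bounded open set and let $f\in H^1(\R^d)$ be supported in $\Omega$. Denote by $w$ the solution of \eqref{ac} with $w_0=(c^2f,0)$. We assume local energy decay:
\begin{equation}\label{decay}
\norm{w(t)}_{L^2(\Omega)}\le\varpi(t)\norm f,\qquad\varpi\in L^1(0,\infty),
\end{equation}
with $\varpi$ independent of $f$. For $d\ge2$ this is a classical property of smooth nontrapping media that are homogeneous outside a ball \cite{Va}.

For $\zeta=\delta+\ii k$ with $\delta>0$, the Laplace transform of $w$ is $(\zeta u_\delta,-\nabla u_\delta)$, where $-\Delta u_\delta+\zeta^2c^{-2}u_\delta=f$. Let $\delta\to0$ and use \eqref{decay}. The outgoing solution $u$ of \eqref{helm}, defined by limiting absorption, and $\mathbf q:=-\nabla u$ then satisfy
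\begin{equation}\label{lap}
(\ii ku,\mathbf q)=\int_0^\infty e^{-\ii kt}w(t)\,dt\quad\text{in }\Omega.
\end{equation}
We run the basic method with $\Delta t=c_0h$ up to $T=t_N$ and set
\[
(\ii ku_h,\mathbf q_h):=\Delta t\sum_{n=0}^{N-1}e^{-\ii kt_n}w_h^n.
\]

\begin{theorem}\label{thm:helm}
Under \eqref{decay}, for all $k>0$,
\[
k\norm{u-u_h}_{L^2(\Omega)}+\norm{\mathbf q-\mathbf q_h}_{L^2(\Omega)}\lesssim Te^{\kappa T}h\big(k\norm f+\norm f_1\big)+\norm f\int_T^\infty\varpi(t)\,dt.
\]
\end{theorem}
\begin{proof}
Truncating \eqref{lap} at $T$ produces the last term. Conservation of energy for $w$ and $\partial_tw$ gives $\norm{\partial_t(e^{-\ii kt}w)}\lesssim k\norm f+\norm f_1$. So the rectangle rule on $[0,T]$ has error $\lesssim T\Delta t(k\norm f+\norm f_1)$. By Theorem~\ref{thm:main} with $s=m=1$, replacing $w(t_n)$ by $w_h^n$ adds at most $CTe^{\kappa T}h\norm f_1$.
\end{proof}

\begin{remark}\rm
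If $\norm f_1\lesssim k\norm f$, any prescribed tolerance relative to $\norm f$ is reached with $T$ and $kh$ independent of $k$. The scheme is explicit and $f$ has compact support, so only $O(k^d)$ cells are ever nonzero. The computation takes $O(k^{d+1})$ operations and $O(k^d)$ storage, and no linear system is solved.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ai} M. Ainsworth, Dispersive and dissipative behaviour of high order discontinuous Galerkin finite element methods, J. Comput. Phys., 198 (2004), 106--130.
\bibitem{BS} I. Babu\v ska and S. Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, SIAM J. Numer. Anal., 34 (1997), 2392--2423.
\bibitem{BD} H. W. Bode and R. L. Dietzold, Ideal wave filters, Bell System Tech. J., 14 (1935), 215--252.
\bibitem{BTW} P. Brenner, V. Thom\'ee, and L. B. Wahlbin, Besov Spaces and Applications to Difference Methods for Initial Value Problems, Lecture Notes in Math. 434, Springer, 1975.
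\bibitem{CKQ} N. Chalmers, L. Krivodonova, and R. Qin, Relaxing the CFL number of the discontinuous Galerkin method, SIAM J. Sci. Comput., 36 (2014).
\bibitem{CG} P.-H. Cocquet and M. J. Gander, Asymptotic dispersion correction in general finite difference schemes for Helmholtz problems, SIAM J. Sci. Comput., 46 (2024).
\bibitem{Co} P. Colella, Glimm's method for gas dynamics, SIAM J. Sci. Statist. Comput., 3 (1982), 76--110.
\bibitem{DK} V. Druskin and L. Knizhnerman, Gaussian spectral rules for the three-point second differences: I, SIAM J. Numer. Anal., 37 (1999), 403--422.
\bibitem{Fr} K. O. Friedrichs, Symmetric hyperbolic linear differential equations, Comm. Pure Appl. Math., 7 (1954), 345--392.
\bibitem{GMS} J. Galkowski, M. Meliani, and E. A. Spence, The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries, arXiv:2607.16073.
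\bibitem{GDV} M. N. Guddati, V. Druskin, and A. Vaziri Astaneh, Exponential convergence through linear finite element discretization of stratified subdomains, J. Comput. Phys., 322 (2016); arXiv:1507.05038.
\bibitem{He} G. W. Hedstrom, The rate of convergence of some difference schemes, SIAM J. Numer. Anal., 5 (1968), 363--406.
\bibitem{IB} F. Ihlenburg and I. Babu\v ska, Finite element solution of the Helmholtz equation with high wave number. Part I: The $h$-version of the FEM, Comput. Math. Appl., 30 (1995), 9--37.
\bibitem{KO} H.-O. Kreiss and J. Oliger, Comparison of accurate methods for the integration of hyperbolic equations, Tellus, 24 (1972), 199--215.
\bibitem{MS} J. M. Melenk and S. Sauter, Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation, SIAM J. Numer. Anal., 49 (2011), 1210--1243.
\bibitem{ORS} T. Orendt, J. Richter-Gebert, and M. Schmid, Geometry of numerical complex time integration, preprint, 2009.
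\bibitem{Pe} D. Peterseim, Eliminating the pollution effect in Helmholtz problems by local subscale correction, Math. Comp., 86 (2017), 1005--1036.
\bibitem{Ra} J. Rauch, On convergence of the finite element method for the wave equation, SIAM J. Numer. Anal., 22 (1985), 245--249.
\bibitem{St} C. C. Stolk, A dispersion minimizing scheme for the 3-D Helmholtz equation based on ray theory, J. Comput. Phys., 314 (2016); arXiv:1504.01609.
\bibitem{TE} H. Tal-Ezer, Spectral methods in time for hyperbolic equations, SIAM J. Numer. Anal., 23 (1986), 11--26.
\bibitem{TW} C. K. W. Tam and J. C. Webb, Dispersion-relation-preserving finite difference schemes for computational acoustics, J. Comput. Phys., 107 (1993), 262--281.
\bibitem{Va} B. R. Vainberg, Asymptotic Methods in Equations of Mathematical Physics, Gordon and Breach, 1989.
\bibitem{VCJ} P. E. Vincent, P. Castonguay, and A. Jameson, A new class of high-order energy stable flux reconstruction schemes, J. Sci. Comput., 47 (2011), 50--72.
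\bibitem{YTT} R. Yovel, E. Turkel, and E. Treister, Dispersion-corrected compact finite difference discretizations for the elastic Helmholtz equation in two and three dimensions, arXiv:2610.05110.
\bibitem{ZhW} Y. Zhou and H. Wu, Dispersion analysis of CIP-FEM for Helmholtz equation, arXiv:2203.10813.
\bibitem{ZW} B. Zhu and H. Wu, Hybridizable discontinuous Galerkin methods for Helmholtz equation with high wave number. Part I: Linear case, arXiv:2004.14553.
\end{thebibliography}

\end{document}
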